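\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{hyp}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wid}{\mathfrak{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Closed-loop equilibria on large networks]{Mean-field limit of closed-loop Nash equilibria in finite-state games on large networks}
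\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a stochastic game with $N$ players on a weighted network. Each player controls the jump rates of a finite-state process, is affected by the weighted empirical measure of its neighbours, and may use the entire history of all the players. We solve the convergence problem for these games, under the condition that an action can change a jump rate by a bounded factor only. On every graph of mean degree $d$ and for every strategy profile, the Nash regret and the mean-field regret of a player differ on average by $O(d^{-1/2})$, and this order is optimal. No monotonicity, uniqueness or symmetry is assumed, nor any relation between $d$ and $N$. When the networks converge to a graphon, however sparse they are, every limit of closed-loop approximate Nash equilibria is a weak equilibrium of the graphon game. In the monotone case we obtain propagation of chaos with a rate. The proof compares each player with an auxiliary one exposed to an exogenous field, and carries a variance estimate through the Bellman equation by means of Gaussian widths.
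\end{abstract}

\maketitle

\section{Introduction}

This paper concerns large populations of strategic individuals who interact through a network. One example is an epidemic in which everyone decides how much to reduce their contacts. Mean field games \cite{HMC,LL} describe such populations on the premise that a player may treat the field it feels as exogenous. The \emph{convergence problem} asks whether the Nash equilibria of the finite game justify this premise. It is most delicate for closed-loop strategies, because the other players then observe the effects of a deviation and may react to them.

On the complete graph, the problem has been studied in depth. In \cite{CDLL}, convergence with a rate is deduced from a smooth solution of the master equation, which exists under a monotonicity condition. Finite-state versions are given in \cite{BC,CP}, and a two-state model without uniqueness is analysed in \cite{CDFP}. In \cite{La20}, it is shown without monotonicity that every limit of closed-loop equilibria of a diffusive game is a \emph{weak} mean-field equilibrium, in which the field may be random. Extensions to common noise and to interaction through the controls are given in \cite{LF,Dj}. These three papers argue by compactness and give no rate.

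On networks, the limit models are graphon games. See \cite{CH,LS23} for diffusions, and \cite{ACDL} for finite state spaces and applications to epidemics. In \cite{CH,LS23}, approximate equilibria of the finite game are built from the limit model. The opposite direction, which is the convergence problem, has been obtained under structural conditions. In \cite{De,LS22}, linear-quadratic models are solved on Erd\H{o}s--R\'enyi graphs and on transitive graphs. In \cite{BWZ}, open-loop equilibria are treated under contraction or monotonicity conditions. Closest to our aim is \cite{CJR}, where closed-loop, open-loop and distributed equilibria of non-symmetric diffusive games are compared non-asymptotically, under semi-monotonicity conditions. A general network raises a specific difficulty. Every player has its own field, produced by a vanishing fraction of the population, so its neighbours might be able to single it out for punishment.

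\smallskip

In this paper we settle the problem for finite-state games with a finite horizon. The network enters through one number $\sigma$, which is at most $2/\sqrt d$ for a graph of mean degree $d$. Theorem~\ref{thm_regret} states that, up to an error $C\sigma$, a profile is an approximate Nash equilibrium if and only if the players are nearly optimal against their fields, regarded as exogenous. Theorem~\ref{thm_cons} shows, for strongly convex costs, that these fields then nearly solve the mean-field fixed point equation. Theorem~\ref{thm_graphon} identifies the limits along sequences of networks that converge in cut norm. Theorem~\ref{thm_mono} gives propagation of chaos in the monotone case. To our knowledge, Theorems~\ref{thm_regret} and~\ref{thm_cons} are the first results of this type on arbitrary networks without monotonicity, and their rates are new even on the complete graph. The comparison is with the literature known to us, which may omit very recent preprints.

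\smallskip

The averaged variance estimate, and the coupling used for Theorem~\ref{thm_mono}, follow the law of large numbers of Pang, Pardoux and Velleret \cite{PPV} for epidemics on random graphs. They compare the epidemic with an auxiliary model, built from the same Poisson measures, in which each individual is exposed to an exogenous force of infection. The fluctuations due to the graph are controlled by variances of weighted sums, averaged over the vertices, and Gronwall's inequality closes the estimate. This is why the degrees may diverge arbitrarily slowly in their work.

Two ingredients of that scheme are missing in a game. There is no deterministic limit with which to drive the auxiliary model. Moreover, strategies have no Lipschitz regularity, so the discrepancy between the two models obeys no Gronwall inequality. We instead expose the auxiliary player to the actual random field, and we apply Gronwall's inequality to another quantity, a Gaussian width of the range of the vector of auxiliary value functions. The variance estimate makes the width of the fields small, and the Bellman equation preserves this property (Proposition~\ref{prop_width}). A vector of small width cannot be correlated, coordinate by coordinate, with the noises of the players (Proposition~\ref{prop_corr}). Hence a typical player has almost no influence on its own future environment.

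Several other ideas are borrowed. That few players can be pivotal in the presence of individual noise goes back to \cite{FLP,AS}, and the orthogonality of individual martingales is central in \cite{La20}. The calculus of Gaussian widths is classical in learning theory \cite{BM02}. Low complexity of the set of possible fields is the criterion for the mean-field approximation of Gibbs measures in \cite{BM17,El}.

\subsection{Organization of the paper}
Section~\ref{sec_model} describes the game, the assumptions and the auxiliary model. The results are stated in Section~\ref{sec_main}. Section~\ref{sec_aux} establishes the properties of the auxiliary system, and Section~\ref{sec_proofs} contains the proofs of the theorems. In Section~\ref{sec_concl} we show that the main estimate is sharp and discuss its scope. Two technical results are proved in Appendix~\ref{sec_app}.

\subsection{Notation}
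The state space $\bS$ is a finite set with $\ell$ elements. Elements of $\R^\bS$ are row vectors, $(e_x)_{x\in\bS}$ is the canonical basis, and $\Delta$ is the set of probability vectors. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for Euclidean norms and scalar products. A function $g(x,m)$ of $x\in\bS$ is identified with the vector $g(m)\in\R^\bS$. The indices $i,j$ range over $\{1,\dots,N\}$. Constants $C$ depend only on $\ell$, on the horizon $T$ and on the constants in the assumptions in force. They never depend on $N$, on the strategies, or otherwise on the network.

\section{Model description}\label{sec_model}

\subsection{The network and the fields}
Player $i$ has a state $X_i(t)\in\bS$ for $t\in[0,T]$, with a deterministic initial value $x_i$. The network is a real matrix $(w_{ij})$, not necessarily symmetric. The field felt by player $i$ is
\[
m_i(t)=\sum_j w_{ij}\,e_{X_j(t)}\in\R^\bS .
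\]
Following \cite{PPV}, we measure the size of the weights by an average over the vertices:
\begin{equation}\label{eq_sigma}
\sigma=\frac1N\sum_i\Big[\Big(\sum_j w_{ij}^2\Big)^{1/2}+\Big(\sum_j w_{ji}^2\Big)^{1/2}\Big].
\end{equation}
If $w$ is the adjacency matrix of a graph divided by its mean degree $d$, then $\sigma\le 2/\sqrt d$ by Jensen's inequality.

\subsection{Controlled dynamics}
Actions belong to a compact metric space $\bA$. A player in state $x$ who uses the action $a$ in the field $m$ jumps to $y$ at rate $\lambda(x,y,a,m)$. It pays a running cost $f(x,a,m)$ and a terminal cost $g(x,m)$.

\begin{hyp}\label{hyp_lip}
The functions $\lambda,f,g$ are bounded and continuous. They are Lipschitz in $m\in\R^\bS$, uniformly in the other variables. Moreover $0\le\lambda\le\lambda^*$ and $\lambda(x,x,\cdot,\cdot)=0$.
\end{hyp}

\begin{hyp}\label{hyp_ratio}
There is $b\ge1$ such that $\lambda(x,y,a,m)\le b\,\lambda(x,y,a',m)$ for all $x,y,a,a',m$.
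\end{hyp}

\begin{rem}
Assumption~\ref{hyp_ratio} says that a deviation cannot be recognised with certainty from the states. When deviations are recognisable, threats of punishment can sustain equilibria with no mean-field counterpart, even on the complete graph \cite{DGG}. The rates need not be bounded below. For instance, take $\bS=\{S,I,R\}$ and $\bA=[a_0,1]$ with $a_0>0$, an infection rate proportional to $a\,(m(I)^+\wedge1)$, and constant rates of recovery and loss of immunity. Then $b=1/a_0$.
\end{rem}

A \emph{strategy} is an $\bA$-valued predictable process on the canonical space of piecewise constant paths of $X=(X_1,\dots,X_N)$. It may thus depend on the past of all the players in an arbitrary measurable way. Let $\alpha=(\alpha_i)$ be a profile of strategies. Let $Q_{i,y}$ be independent Poisson random measures on $[0,T]\times[0,2\lambda^*]$ with Lebesgue intensity. Player $i$ moves to $y$ at the jump times of
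\begin{equation}\label{eq_dyn}
\cN_{i,y}(t)=\int_0^t\!\int_0^{2\lambda^*}\ind{u\le\lambda_{i,y}(s)}\,Q_{i,y}(\dd s,\dd u),
\qquad \lambda_{i,y}(s)=\lambda\big(X_i(s^-),y,\alpha_i(s),m_i(s^-)\big).
\end{equation}
There are finitely many atoms, so this defines $X$ by induction. We set
\[
M_{i,y}(t)=\cN_{i,y}(t)-\int_0^t\lambda_{i,y}(s)\,\dd s,\qquad n_i(t)=\sum_y\cN_{i,y}(t),
\]
and denote by $(\cF_t)$ the completed filtration of $X$. For predictable processes we always use versions whose value at time $t$ is a function of the path of $X$ on $[0,t)$.

We use two classical facts on point processes \cite{Ja,Br}. First, every square-integrable $\cF_T$-measurable variable $Y$ can be written, with predictable $Z^{j,y}$, as
\begin{equation}\label{eq_mrt}
Y=\E[Y]+\sum_{j,y}\int_0^T Z^{j,y}\,\dd M_{j,y}.
\end{equation}
Second, suppose that player $i$ replaces $\alpha_i$ by $\beta$, and let $\lambda^\beta_{i,y}$ be its new rates. Under Assumption~\ref{hyp_ratio}, the new law of $X$ has on $\cF_t$ a density $\zeta(t)$ with respect to the old one. This density is the product of the ratios $\lambda^\beta_{i,y}/\lambda_{i,y}$ over the jumps of player $i$, times $\exp\{-\sum_y\int_0^t(\lambda^\beta_{i,y}-\lambda_{i,y})\dd s\}$. In particular,
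\begin{equation}\label{eq_density}
\zeta(t)\le e^{\ell\lambda^*T}\,b^{\,n_i(t)}.
\end{equation}

\subsection{Costs and regrets}
The cost of player $i$, its \emph{Nash regret} and the average regret are
\begin{gather*}
J_i(\alpha)=\E\Big[\int_0^Tf(X_i,\alpha_i,m_i)\,\dd t+g(X_i(T),m_i(T))\Big],\\
\eps_i=J_i(\alpha)-\inf_\beta J_i(\beta,\alpha_{-i}),\qquad \eps=\frac1N\sum_i\eps_i .
\end{gather*}
The profile is a closed-loop Nash equilibrium when $\eps=0$. For $v\in\R^\bS$, define
\begin{gather*}
h(x,a,m,v)=f(x,a,m)+\sum_y\lambda(x,y,a,m)\,\big(v(y)-v(x)\big),\\
H(x,m,v)=\min_{a\in\bA}h(x,a,m,v),\qquad G=h-H\ge0 .
\end{gather*}
We fix a Borel minimizer $\widehat a(x,m,v)$, which exists by the measurable maximum theorem. Let $L(m,v)$ be the generator matrix with off-diagonal entries $\lambda(x,y,\widehat a(x,m,v),m)$. The next assumption is used only in Theorems~\ref{thm_cons} and~\ref{thm_mono}.

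\begin{hyp}\label{hyp_conv}
The set $\bA$ is a convex subset of a Euclidean space. The rate $\lambda$ is affine in $a$, with a slope that is bounded and Lipschitz in $m$. The cost $f$ is $C^1$ in $a$, and $\nabla_af$ is Lipschitz in $m$, uniformly in the other variables. For some $\kappa>0$, the function $a\mapsto f(x,a,m)-\kappa|a|^2$ is convex for all $x,m$.
\end{hyp}

\subsection{The auxiliary model}
Fix a profile $\alpha$. For each $i$, let $V_i$ be the $\R^\bS$-valued solution of
\begin{equation}\label{eq_V}
V_i(t)=\E\Big[g(m_i(T))+\int_t^TH(m_i(s),V_i(s))\,\dd s\ \Big|\ \cF_t\Big].
\end{equation}
This is the Bellman equation of an auxiliary player who observes the whole game and is exposed to the field $m_i$, but who has its own independent noise and no effect on anybody (see Remark~\ref{rem_ghost}). Its optimal action in state $x$ is $\widehat a(x,m_i(t),V_i(t))$. The \emph{mean-field regret} of player $i$ is
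\[
\widehat\eps_i=\E\int_0^TG\big(X_i(t),\alpha_i(t),m_i(t),V_i(t)\big)\,\dd t .
\]
It vanishes exactly when player $i$ acts as an optimal auxiliary player would.

\section{Mean-field approximation of the equilibria}\label{sec_main}

Our main result holds for all profiles, whether or not they are equilibria.

\begin{theo}\label{thm_regret}
Under Assumptions~\ref{hyp_lip} and~\ref{hyp_ratio}, for every network and every profile $\alpha$,
\[
\frac1N\sum_i\Big(\big|\eps_i-\widehat\eps_i\big|+\big|\inf_\beta J_i(\beta,\alpha_{-i})-V_i(0,x_i)\big|\Big)\le C\sigma .
\]
\end{theo}

The order $\sigma$ cannot be improved, as we show in Section~\ref{sec_concl}.

A mean-field equilibrium must also be consistent: the optimal auxiliary players must reproduce the field. Their conditional laws given $\cF_T$ solve
\begin{equation}\label{eq_nu}
\nu_i'(t)=\nu_i(t)\,L(m_i(t),V_i(t)),\qquad \nu_i(0)=e_{x_i}.
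\end{equation}
Equations \eqref{eq_V} and \eqref{eq_nu}, together with the relation $m_i=\sum_jw_{ij}\nu_j$, form the mean field game system of the network. Its solutions are allowed to be random.

\begin{theo}\label{thm_cons}
Suppose that Assumptions~\ref{hyp_lip}--\ref{hyp_conv} hold and that $\sum_i|w_{ij}|\le K$ for all $j$. Then, with $C$ depending also on $K$, every profile satisfies
\begin{gather}
\frac1N\sum_i\E\int_0^T\big|\alpha_i-\widehat a(X_i,m_i,V_i)\big|^2\,\dd t\le C(\eps+\sigma),\label{eq_actions}\\
\sup_{t\le T}\ \frac1N\sum_i\E\Big|m_i(t)-\sum_jw_{ij}\nu_j(t)\Big|\le C(\eps+\sigma)^{1/2}.\label{eq_cons}
\end{gather}
\end{theo}

We next let $N\to\infty$. Give player $i$ the labels $u\in I_i=((i-1)/N,i/N]$. Set $W^N=Nw_{ij}$ on $I_i\times I_j$ and $\rho^N_t=e_{X_i(t)}$ on $I_i$. For $W\in L^1([0,1]^2)$, write $W\varphi=\int W(\cdot,u')\varphi(u')\dd u'$ and $\|W\|_\square=\sup_{|\varphi|\le1}\|W\varphi\|_{L^1}$. This norm is equivalent to the cut norm. Let $\cK$ be the set of measurable maps $[0,1]\to\Delta$ with the weak topology of $L^2$. It is compact and metrizable.

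\begin{defi}
A \emph{weak equilibrium} of the game with kernel $W$ and initial condition $\rho_0$ consists of a filtration $(\cG_t)$ and three measurable processes:
\begin{itemize}
\item a continuous $\cK$-valued process $\rho$;
\item a bounded $\R^\bS$-valued process $V_t(u)$;
\item a process $\pi_t(u,\dd x,\dd a)$ of probability measures on $\bS\times\bA$, with first marginal $\rho_t(u)$.
\end{itemize}
With $m_t=W\rho_t$, we require for almost every $(t,u)$ that $(\rho_t,V_t,\pi_t)$ be $\cG_t$-measurable and that, almost surely,
\begin{gather}
\rho_t(u)=\rho_0(u)+\int_0^t\!\int\sum_y\lambda(x,y,a,m_s(u))\,(e_y-e_x)\,\pi_s(u,\dd x,\dd a)\,\dd s,\label{eq_E1}\\
V_t(u)=\E\Big[g(m_T(u))+\int_t^TH(m_s(u),V_s(u))\,\dd s\ \Big|\ \cG_t\Big],\label{eq_E2}\\
\int G(x,a,m_t(u),V_t(u))\,\pi_t(u,\dd x,\dd a)=0.\label{eq_E3}
\end{gather}
\end{defi}

This is the graphon analogue of the weak equilibria of \cite{La20,LF}. Deterministic weak equilibria are the usual graphon equilibria, with possibly randomized actions.

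\begin{theo}\label{thm_graphon}
Let Assumptions~\ref{hyp_lip} and~\ref{hyp_ratio} hold. Suppose that $\|W^N-W\|_\square\to0$ for some $W\in L^1([0,1]^2)$, and that $\rho_0^N\to\rho_0$ in $\cK$. Consider any sequence of profiles whose average regrets $\eps^N$ tend to $0$. Then $(\rho^N)$ is tight in the Skorokhod space $\mathbb D([0,T],\cK)$, and every limit in law is the component $\rho$ of a weak equilibrium.
\end{theo}

The condition on $W^N$ covers random graphs sampled from a kernel, with a mean degree that diverges at any speed; see \cite{BCCZ}.

Finally, we consider a form of the Lasry--Lions condition. For $p\in\Delta^N$, write $(wp)_i=\sum_jw_{ij}p_j$.

\begin{hyp}\label{hyp_mono}
The rate $\lambda$ does not depend on $m$, and $f(x,a,m)=f_0(x,a)+F(x,m)$. There is $\theta\ge0$ such that, for $\Psi\in\{F,g\}$ and all $p,p'\in\Delta^N$,
\[
\frac1N\sum_i\big\langle\Psi((wp)_i)-\Psi((wp')_i),\,p_i-p_i'\big\rangle\ge-\theta .
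\]
\end{hyp}

The defect $\theta$ is useful because adjacency matrices are not positive semidefinite. Suppose that $F$ and $g$ are given by positive semidefinite matrices on the range of the fields, and that $w$ is symmetric with eigenvalues at least $-\eta$, where $\eta\ge0$. Then one may take $\theta=C\eta$.

Let $(V^*,\nu^*)$ be any solution of the deterministic system
\begin{equation}\label{eq_det}
\begin{aligned}
-(V_i^*)'&=H(m_i^*,V_i^*), & V_i^*(T)&=g(m_i^*(T)),\\
(\nu_i^*)'&=\nu_i^*L(m_i^*,V_i^*), & \nu_i^*(0)&=e_{x_i},
\end{aligned}
\qquad\text{where } m^*=w\nu^*.
\end{equation}
Set $a_i^*(t,x)=\widehat a(x,m_i^*(t),V_i^*(t))$. Let $\widetilde X_i$ be the Markov chain with rates $\lambda(x,y,a_i^*(t,x))$, started at $x_i$ and built from the same $Q_{i,y}$ as $X_i$. These chains are independent and have marginals $\nu_i^*$.

\begin{theo}\label{thm_mono}
Suppose that Assumptions~\ref{hyp_lip}--\ref{hyp_mono} hold and that $\sum_i|w_{ij}|\le K$ for all $j$. Then, with $C$ depending on $K$ but not on $\theta$, every profile satisfies
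\[
\frac1N\sum_i\PP\big(\exists t\le T:\ X_i(t)\ne\widetilde X_i(t)\big)+\sup_{t\le T}\frac1N\sum_i\E|m_i(t)-m_i^*(t)|\le C(\eps+\sigma+\theta)^{1/2}.
\]
\end{theo}

\section{Properties of the auxiliary system}\label{sec_aux}

\subsection{Existence and uniqueness}
By Assumption~\ref{hyp_lip},
\begin{equation}\label{eq_Hlip}
|H(m,v)|\le C(1+|v|),\qquad |H(m,v)-H(m',v')|\le C|v-v'|+C(1+|v|)\,|m-m'| .
\end{equation}

\begin{prop}\label{prop_exist}
Equation \eqref{eq_V} has a unique bounded c\`adl\`ag solution, and $|V_i|\le C$. There are predictable $\R^\bS$-valued processes $Z_i^{j,y}$, with $|Z_i^{j,y}|\le C$, such that
\begin{equation}\label{eq_rep}
V_i(t)=V_i(0)-\int_0^tH(m_i,V_i)\,\dd s+\sum_{j,y}\int_0^tZ_i^{j,y}\,\dd M_{j,y}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq_Hlip}, the right side of \eqref{eq_V} is a contraction for the norm $\sup_te^{ct}\|V_i(t)\|_{L^\infty}$ when $c$ is large. Gronwall's inequality gives the bound on the solution. We obtain \eqref{eq_rep} by applying \eqref{eq_mrt} to
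\begin{equation}\label{eq_Y}
Y_i=g(m_i(T))+\int_0^TH(m_i,V_i)\,\dd s .
\end{equation}
At a jump time of $\cN_{j,y}$, the jump of $V_i$ equals $Z_i^{j,y}$. Hence $|Z_i^{j,y}|\le C$ almost everywhere for the measure $\lambda_{j,y}\,\dd t\,\dd\PP$, and we may set $Z_i^{j,y}=0$ wherever this bound fails.
\end{proof}

\begin{lem}\label{lem_min}
Under Assumptions~\ref{hyp_lip} and~\ref{hyp_conv}, we have $G(x,a,m,v)\ge\kappa|a-\widehat a(x,m,v)|^2$. The maps $\widehat a$ and $L$ are Lipschitz in $(m,v)$ for $v$ in bounded sets. The system \eqref{eq_det} has a solution.
\end{lem}

\begin{proof}
The first claim follows from the strong convexity of $h$ in $a$. Adding the first-order conditions at two minimizers gives
\[
2\kappa\,|\widehat a(x,m,v)-\widehat a(x,m',v')|\le\sup_a|\nabla_ah(x,a,m,v)-\nabla_ah(x,a,m',v')|,
\]
which proves the second claim. Given $p\in C([0,T],\Delta^N)$, solve the backward and then the forward equation of \eqref{eq_det} with $wp$ in place of $m^*$. This defines a continuous map of $C([0,T],\Delta^N)$ into a set of uniformly Lipschitz paths. It has a fixed point by Schauder's theorem.
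\end{proof}

\subsection{Width of the value functions}
On a separate probability space, with expectation $\E'$, let $\Pi_i$ be Poisson variables of mean $2\ell\lambda^*T$ and let $\gamma_i$ be standard Gaussian vectors of $\R^k$, all independent. Set $\varrho_i=b^{\Pi_i}\sqrt{\Pi_i}$, so that $\E'[\varrho_i^2]\le C$. The \emph{width} of a bounded random vector $Y=(Y_i)\in(\R^k)^N$ is
\[
\wid(Y)=\frac1N\,\E'\Big[\max_{v\in\supp Y}\ \sum_i\varrho_i\langle\gamma_i,v_i\rangle\Big].
\]
It depends only on the support of the law of $Y$. This is what makes it insensitive to the strategies. The following lemma is proved in Appendix~\ref{sec_app}.

\begin{lem}\label{lem_width}
All the random vectors below are assumed to be bounded.
\begin{enumerate}
\item[(i)] Deterministic vectors have width $0$. The widths of the sum $Y+Y'$ and of the pair $(Y_i,Y_i')_i$ are at most $\wid(Y)+\wid(Y')$. Conditional expectation does not increase the width. If $Y(s)$ is jointly measurable and uniformly bounded, then $\wid(\int Y(s)\dd s)\le\int\wid(Y(s))\dd s$.
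\item[(ii)] If $\psi:\R^k\to\R^{k'}$ is $c$-Lipschitz on a closed set containing the values of all the $Y_i$, then $\wid((\psi(Y_i))_i)\le c\,\wid(Y)$.
\item[(iii)] If $Y_i=\sum_jw_{ij}U_j$ for all $i$, or $Y_i=\sum_jw_{ji}U_j$ for all $i$, where $|U_j|\le1$, then $\wid(Y)\le C\sqrt k\,\sigma$.
\end{enumerate}
\end{lem}

Part (iii) is the variance estimate. Parts (i) and (ii) carry it through the nonlinear equation \eqref{eq_V}.

\begin{prop}\label{prop_width}
For all $t\le T$, we have $\wid(m(t))+\wid(V(t))\le C\sigma$. The vector $Y$ defined in \eqref{eq_Y} satisfies $\wid(Y)\le C\sigma$.
\end{prop}

\begin{proof}
Part (iii) of Lemma~\ref{lem_width} gives $\wid(m(t))\le C\sigma$. Since $V$ is bounded, $H$ is Lipschitz on the relevant set by \eqref{eq_Hlip}. Applying parts (i) and (ii) to \eqref{eq_V}, we get
\[
\wid(V(t))\le C\,\wid(m(T))+C\int_t^T\big[\wid(m(s))+\wid(V(s))\big]\dd s\le C\sigma+C\int_t^T\wid(V(s))\,\dd s .
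\]
The function $t\mapsto\wid(V(t))$ is bounded, so Gronwall's inequality yields $\wid(V(t))\le C\sigma$. The same two parts then bound $\wid(Y)$.
\end{proof}

\section{Proofs of the main results}\label{sec_proofs}

The link between widths and the dynamics is the next proposition, which is proved in Appendix~\ref{sec_app}.

\begin{prop}\label{prop_corr}
Let $Y\in(\R^k)^N$ be bounded and $\cF_T$-measurable. Let $\phi_{i,y}$ be predictable $\R^k$-valued processes with $|\phi_{i,y}(t)|\le b^{\,n_i(t^-)}$. Then
\[
\frac1N\,\E\sum_i\Big\langle Y_i,\ \sum_y\int_0^T\phi_{i,y}\,\dd M_{i,y}\Big\rangle\le\sqrt{2\pi}\ \wid(Y).
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm_regret}}
The process $Z_i^{i,y}$ in \eqref{eq_rep} records how a jump of player $i$ changes its own auxiliary value function. We define the \emph{self-influence} of player $i$ by
\[
\iota_i=\E\int_0^Tb^{\,n_i(t^-)}\sum_y\lambda_{i,y}(t)\,|Z_i^{i,y}(t)|\,\dd t .
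\]

\begin{lem}\label{lem_infl}
We have $\frac1N\sum_i\iota_i\le C\sigma$.
\end{lem}

\begin{proof}
Take $Y$ as in \eqref{eq_Y}, and $\phi_{i,y}(t)=b^{\,n_i(t^-)}Z_i^{i,y}(t)/|Z_i^{i,y}(t)|$, with $0/0=0$. By \eqref{eq_rep}, $Y_i=V_i(0)+\sum_{j,y}\int_0^TZ_i^{j,y}\dd M_{j,y}$. The martingales $M_{j,y}$ are orthogonal, with brackets $\int\lambda_{j,y}\dd t$. Therefore
\[
\E\Big\langle Y_i,\ \sum_y\int_0^T\phi_{i,y}\,\dd M_{i,y}\Big\rangle=\iota_i .
\]
We conclude by Propositions~\ref{prop_corr} and~\ref{prop_width}.
\end{proof}

\begin{lem}\label{lem_verif}
Let $\beta$ be any strategy of player $i$, and let $\E^\beta$ be the expectation under the profile $(\beta,\alpha_{-i})$. Then, with $V_i$ still defined from the profile $\alpha$,
\[
\Big|J_i(\beta,\alpha_{-i})-V_i(0,x_i)-\E^\beta\int_0^TG(X_i,\beta,m_i,V_i)\,\dd t\Big|\le C\iota_i .
\]
\end{lem}

\begin{proof}
The new law is absolutely continuous with respect to the old one, and the integrals in \eqref{eq_rep} are defined pathwise. So \eqref{eq_rep} holds almost surely under the new law. We follow the process $V_i(t,X_i(t))$, writing $x=X_i(t^-)$.
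\begin{itemize}
\item Between jumps, its derivative is $-H(x,m_i,V_i)-\sum_{j,y}\lambda_{j,y}Z_i^{j,y}(t,x)$.
\item When a player $j\ne i$ jumps to $y$, it changes by $Z_i^{j,y}(t,x)$. Under the new law this still occurs at rate $\lambda_{j,y}$.
\item When player $i$ jumps to $y$, it changes by $V_i(t^-,y)-V_i(t^-,x)+Z_i^{i,y}(t,y)$. This occurs at rate $\lambda^\beta_{i,y}$.
\end{itemize}
All these quantities are bounded. When we take expectations, the terms with $j\neq i$ cancel. We add the running cost and use $V_i(T)=g(m_i(T))$ to obtain
\begin{gather*}
J_i(\beta,\alpha_{-i})=V_i(0,x_i)+\E^\beta\int_0^T\big[G(X_i,\beta,m_i,V_i)+R(t)\big]\dd t,\\
R(t)=\sum_y\big[\lambda^\beta_{i,y}\,Z_i^{i,y}(t,y)-\lambda_{i,y}\,Z_i^{i,y}(t,X_i(t^-))\big].
\end{gather*}
By Assumption~\ref{hyp_ratio}, $|R|\le(1+b)\sum_y\lambda_{i,y}|Z_i^{i,y}|$. Then \eqref{eq_density} gives $\E^\beta\int_0^T|R|\,\dd t\le C\iota_i$.
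\end{proof}

\begin{rem}\label{rem_ghost}
For an auxiliary player driven by fresh Poisson measures, the same computation holds with $R=0$, since its jumps never coincide with those of $V_i$. This justifies the interpretation of $V_i$ given after \eqref{eq_V}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm_regret}]
The term $G$ in Lemma~\ref{lem_verif} is non-negative for every $\beta$. It vanishes for the strategy $\beta(t)=\widehat a(X_i(t^-),m_i(t^-),V_i(t^-))$. Hence
\begin{equation}\label{eq_best}
\big|\inf_\beta J_i(\beta,\alpha_{-i})-V_i(0,x_i)\big|\le C\iota_i .
\end{equation}
The choice $\beta=\alpha_i$ gives $|J_i(\alpha)-V_i(0,x_i)-\widehat\eps_i|\le C\iota_i$. Subtracting, we find $|\eps_i-\widehat\eps_i|\le C\iota_i$. It remains to average over $i$ and to apply Lemma~\ref{lem_infl}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_cons}}
Inequality \eqref{eq_actions} follows from Theorem~\ref{thm_regret} and Lemma~\ref{lem_min}.

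For \eqref{eq_cons}, write $L_j(t)=L(m_j(t),V_j(t))$. Let the matrix $\Phi_j$ solve $\Phi_j'=\Phi_jL_j$ with $\Phi_j(0)=\mathrm{Id}$. Then $\nu_j=e_{x_j}\Phi_j$, and both $\Phi_j$ and $\Phi_j^{-1}$ are continuous, adapted and bounded by $C$. The map $(\Phi,m,v)\mapsto\Phi L(m,v)$ is Lipschitz for bounded $\Phi$ and $v$. So Lemma~\ref{lem_width} and Proposition~\ref{prop_width} give $\wid(\Phi(t))\le C\sigma+C\int_0^t\wid(\Phi(s))\dd s$, whence
\begin{equation}\label{eq_Phi}
\wid(\Phi(t))\le C\sigma .
\end{equation}

By \eqref{eq_dyn},
\[
\dd e_{X_j(t)}=\big(e_{X_j(t)}L_j(t)+r_j(t)\big)\dd t+\sum_y\big(e_y-e_{X_j(t^-)}\big)\dd M_{j,y}(t),
\]
where $|r_j|\le C|\alpha_j-\widehat a(X_j,m_j,V_j)|$. Fix $t$. Variation of constants yields
\[
e_{X_j(t)}-\nu_j(t)=(\xi_j+D_j)\,\Phi_j(t),
\]
where
\[
\xi_j=\sum_y\int_0^t\big(e_y-e_{X_j(s^-)}\big)\Phi_j(s)^{-1}\,\dd M_{j,y}(s),\qquad D_j=\int_0^tr_j\,\Phi_j^{-1}\,\dd s .
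\]
By the bound on the column sums, \eqref{eq_actions} and the Cauchy--Schwarz inequality,
\[
\frac1N\sum_i\E\Big|\sum_jw_{ij}D_j\Phi_j(t)\Big|\le C(\eps+\sigma)^{1/2}.
\]

The terms $\xi_j\Phi_j(t)$ are not orthogonal, because $\Phi_j(t)$ depends on the noises of all the players. We argue by duality. Let $U_i$ be the unit vector in the direction of $\sum_jw_{ij}\xi_j\Phi_j(t)$, or $0$ if this sum vanishes. Put $p_j=\sum_iw_{ij}U_i$, so that $|p_j|\le K$. Then
\[
\sum_i\Big|\sum_jw_{ij}\,\xi_j\Phi_j(t)\Big|=\sum_j\big\langle p_j\Phi_j(t)^{\top},\,\xi_j\big\rangle .
\]
By Lemma~\ref{lem_width} and \eqref{eq_Phi}, the vector $(p_j\Phi_j(t)^\top)_j$ has width at most $C\sigma$. The integrands defining $\xi_j$ are bounded by $C$. By Proposition~\ref{prop_corr}, the last display therefore has expectation at most $CN\sigma$. Since $\sigma\le2K$, we have $\sigma\le C\sigma^{1/2}$, and \eqref{eq_cons} follows. \qed

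\subsection{Proof of Theorem~\ref{thm_graphon}}
We regard $m^N$ and $V^N$ as step functions of the label, so that $m^N_t=W^N\rho^N_t$. Let $\pi^N$ be the random measure on $[0,T]\times[0,1]\times\bS\times\bA$ that equals $\dd t\,\dd u\,\delta_{(X_i(t),\alpha_i(t))}$ for $u\in I_i$.

\subsubsection*{Step 1: $\sigma^N\to0$}
Let $s^N$ be the step function with independent uniform signs on the intervals $I_j$. By Khintchine's inequality,
\[
\frac1N\sum_i\Big(\sum_jw_{ij}^2\Big)^{1/2}\le C\,\E\|W^Ns^N\|_{L^1}\le C\|W^N-W\|_\square+C\,\E\|Ws^N\|_{L^1}.
\]
If $W$ is bounded, then $\E\|Ws^N\|_{L^1}\le\|W\|_\infty N^{-1/2}$. For general $W$, this expectation tends to $0$ by approximation in $L^1$. The norm $\|\cdot\|_\square$ is invariant under transposition, so the other half of \eqref{eq_sigma} also tends to $0$. Theorem~\ref{thm_regret} now gives
\begin{equation}\label{eq_gap0}
\E\int G(x,a,m^N_t(u),V^N_t(u))\,\dd\pi^N=\frac1N\sum_i\widehat\eps_i\longrightarrow0 .
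\end{equation}

\subsubsection*{Step 2: Tightness}
Let $\varphi:[0,1]\to\R^\bS$ be bounded and measurable. By \eqref{eq_dyn},
\begin{equation}\label{eq_fwdN}
\int_0^1\langle\rho^N_t-\rho_0^N,\varphi\rangle\,\dd u-\int_{\{s\le t\}}\sum_y\lambda(x,y,a,m_s^N(u))\,\langle e_y-e_x,\varphi(u)\rangle\,\dd\pi^N
\end{equation}
is a martingale with variance $O(1/N)$, and the second term is Lipschitz in $t$, uniformly in $N$. As $\cK$ is compact, $(\rho^N)$ is tight and its limits are continuous. The measures $\pi^N$ lie in a compact set.

We claim that $(V^N)$ is tight in $L^1([0,T]\times[0,1])$. Let $A_k$ and $B_k$ be the operators that average over $k$ equal intervals, in time and in label respectively. By \eqref{eq_rep}, $V_i$ is the sum of a Lipschitz process and a bounded martingale. The second moments of the increments of this martingale over the $k$ time intervals add up to at most $C$. By the Cauchy--Schwarz inequality,
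\[
\E\|V^N-A_kV^N\|_{L^1}\le Ck^{-1/2}.
\]
Next, \eqref{eq_V}, \eqref{eq_Hlip} and Gronwall's inequality give, for all labels $u,u'$,
\[
\E|V^N_t(u)-V^N_t(u')|\le C\,\E\Big[|m^N_T(u)-m^N_T(u')|+\int_0^T|m^N_s(u)-m^N_s(u')|\,\dd s\Big].
\]
We average over the pairs $u,u'$ that lie in the same interval, and compare $m^N$ with $W\rho^N$. This yields
\[
\E\|V^N-B_kV^N\|_{L^1}\le C\|W^N-W\|_\square+C\|W-B_kW\|_{L^1},
\]
where $B_k$ acts on the first variable of $W$. Thus $\lim_k\limsup_N\E\|V^N-A_kB_kV^N\|_{L^1}=0$. For fixed $k$, the functions $A_kB_kV^N$ lie in a bounded finite-dimensional set. The claim follows.

\subsubsection*{Step 3: The forward equation and optimality}
By Skorokhod's representation theorem, we may suppose that $(\rho^N,\pi^N,V^N)\to(\rho,\pi,V)$ almost surely along a subsequence. The measure $\pi$ disintegrates as $\dd t\,\dd u\,\pi_t(u,\cdot)$. The map $\rho\mapsto W\rho$ is continuous from $\cK$ to $L^1$, by dominated convergence. Hence $m^N_t\to m_t=W\rho_t$ in $L^1([0,1])$ for every $t$, and the norms stay bounded.

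Let $\Psi(t,u,x,a,m,v)$ be bounded, measurable in $(t,u)$, continuous in $a$, and uniformly Lipschitz in $(m,v)$ on the relevant range. Then
\begin{equation}\label{eq_stable}
\int\Psi(\cdot,m^N,V^N)\,\dd\pi^N\longrightarrow\int\Psi(\cdot,m,V)\,\dd\pi .
\end{equation}
Indeed, all these measures have Lebesgue marginal in $(t,u)$. We may therefore replace $(m^N,V^N)$ by $(m,V)$ on the left. We may then approximate $\Psi(\cdot,m,V)$ by continuous functions in the space $L^1(\dd t\,\dd u;C(\bS\times\bA))$, and use weak convergence.

It follows from \eqref{eq_stable} that $\pi_t(u,\cdot)$ has first marginal $\rho_t(u)$. Moreover, \eqref{eq_fwdN} gives \eqref{eq_E1}, and \eqref{eq_gap0} gives \eqref{eq_E3}.

\subsubsection*{Step 4: The backward equation}
Let $\cG_t$ be the completed $\sigma$-field generated by the restrictions of $\rho,\pi,V$ to the time interval $[0,t]$. Set
\[
\Gamma_s=g(m_T)+\int_s^TH(m_r,V_r)\,\dd r,
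\]
and define $\Gamma^N_s$ similarly. Let $\Theta$ be a bounded continuous function of finitely many of the following variables: $\int\langle\rho_s,\varphi\rangle\dd u$ with $s\le t$, and integrals over $[0,t]$ of $V$ or $\pi$ against continuous functions. Let $\Theta^N$ be the same function of $(\rho^N,\pi^N,V^N)$. By \eqref{eq_V}, for $t'>t$ and bounded $\varphi$,
\[
\E\Big[\Theta^N\int_t^{t'}\!\!\int_0^1\langle V_s^N-\Gamma_s^N,\varphi\rangle\,\dd u\,\dd s\Big]=0 .
\]
This identity passes to the limit by bounded convergence. A monotone class argument then gives $\E[\int_t^{t'}(V_s-\Gamma_s)\dd s\mid\cG_t]=0$.

We now use Lebesgue's differentiation theorem for functions of $t$ with values in $L^1(\dd\PP\,\dd u)$. Differentiating from the right, $\E[V_t-\Gamma_t\mid\cG_t]=0$ for almost every $t$. Differentiating from the left, $V_t$ is $\cG_t$-measurable for almost every $t$. The same holds for $\pi_t$, tested against a countable dense subset of $C(\bS\times\bA)$. This proves \eqref{eq_E2}. \qed

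\subsection{Proof of Theorem~\ref{thm_mono}}
For a $\Delta$-valued process $p$, set
\[
\mathcal D_i(p)=\E\Big[\int_0^T\langle F(m_i)-F(m_i^*),p\rangle\,\dd t+\big\langle g(m_i(T))-g(m_i^*(T)),p(T)\big\rangle\Big].
\]
Since $\lambda$ does not depend on $m$, Dynkin's formula for $V_i^*(t,X_i(t))$ reads
\begin{equation}\label{eq_m1}
J_i(\alpha)=V_i^*(0,x_i)+\E\int_0^TG(X_i,\alpha_i,m_i^*,V_i^*)\,\dd t+\mathcal D_i(e_{X_i}).
\end{equation}
On the other hand, $H(x,m_i,V_i)\le h(x,a_i^*,m_i,V_i)$. By \eqref{eq_V} and \eqref{eq_det}, for almost every $t$,
\[
\frac{\dd}{\dd t}\big\langle\E V_i(t),\nu_i^*(t)\big\rangle\ge-\sum_x\nu_i^*(t,x)\,\big(f_0(x,a_i^*(t,x))+\E F(x,m_i(t))\big).
\]
Equality holds when $(m_i,V_i)$ is replaced by $(m_i^*,V_i^*)$. Integrating and subtracting, we get
\begin{equation}\label{eq_m2}
V_i(0,x_i)\le V_i^*(0,x_i)+\mathcal D_i(\nu_i^*).
\end{equation}
By \eqref{eq_best}, $J_i(\alpha)\le V_i(0,x_i)+\eps_i+C\iota_i$. By Assumption~\ref{hyp_mono},
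\[
\sum_i\big[\mathcal D_i(e_{X_i})-\mathcal D_i(\nu_i^*)\big]\ge-N(T+1)\theta .
\]
Combining these bounds with \eqref{eq_m1}, \eqref{eq_m2} and Lemmas~\ref{lem_min} and~\ref{lem_infl}, we obtain
\begin{equation}\label{eq_m3}
\frac1N\sum_i\E\int_0^T|\alpha_i(t)-a_i^*(t,X_i(t))|^2\,\dd t\le C(\eps+\sigma+\theta).
\end{equation}

We finish with the coupling argument of \cite{PPV}. The paths $X_i$ and $\widetilde X_i$ can first separate only at an atom $(t,u)$ of some $Q_{i,y}$ for which $u$ lies between $\lambda_{i,y}(t)$ and $\lambda(X_i(t^-),y,a_i^*(t,X_i(t^-)))$. The expected number of such atoms is at most $C\,\E\int_0^T|\alpha_i-a_i^*(t,X_i)|\dd t$. With \eqref{eq_m3}, this bounds the first term in the theorem. For the second term, write
\[
m_i-m_i^*=\sum_jw_{ij}\big(e_{X_j}-e_{\widetilde X_j}\big)+\sum_jw_{ij}\big(e_{\widetilde X_j}-\nu_j^*\big).
\]
On average over $i$, the first sum is controlled by the first term in the theorem and the bound on the column sums. The second sum has independent centred terms, so its $L^1$ norm is at most $(\sum_jw_{ij}^2)^{1/2}$. It contributes at most $\sigma\le C\sigma^{1/2}$ on average. \qed

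\section{Concluding remarks}\label{sec_concl}

The order $\sigma$ in Theorem~\ref{thm_regret} is optimal. Take $N$ odd and $w_{ij}=1/N$, so that $\sigma=2N^{-1/2}$. Let $\bS=\{0,1\}$, $\bA=[1,2]$, $\lambda(x,1-x,a,m)=a$, $T=2$, $f=0$ and $g(x,m)=m(1)^+\wedge1$. Start with $(N+1)/2$ players in state $1$. Consider the following profile. Everyone plays $a=1$ up to time $1$. Afterwards, if $\chi$ is the majority state at time $1$, everyone plays $a=1$ in state $\chi$ and $a=2$ in the other state.

Since $g$ does not depend on $x$, neither does $V_i$, and so $\widehat\eps_i=0$. However, the expected cost given $\cF_1$ is
\[
\frac{e^{-3}}{N}\sum_jX_j(1)+(1-e^{-3})\,\frac{1+\chi}{3}.
\]
Suppose that player $i$ deviates on $[0,1]$ by playing $a=2$ whenever it is in state $1$. From either initial state, this lowers $\PP(X_i(1)=1)$ by more than $1/10$. The states of the other players at time $1$ are independent Bernoulli variables, unaffected by the deviation. Their sum has mean within $1$ of $(N-1)/2$ and variance of order $N$. By the local limit theorem, it equals $(N-1)/2$ with probability at least $cN^{-1/2}$, and in that case $\chi=X_i(1)$. Thus $\eps_i\ge c'N^{-1/2}$ for every $i$. Disjoint copies of this game show that the order $d^{-1/2}$ is also attained with any number of cliques of odd size $d$.

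We do not claim that the square roots in Theorems~\ref{thm_cons} and~\ref{thm_mono} are optimal. On the complete graph with smooth monotone data, the master equation gives a better rate for the Markov equilibrium \cite{BC,CP}. Our bounds apply instead to all path-dependent approximate equilibria, on all networks.

The results are averages over the players, and they do not exclude that a few players keep a large influence. They are proved for a finite state space, a finite horizon, and fields that depend on the states of the neighbours but not on their actions. For diffusions, or for the infection-age structure of \cite{PPV}, the auxiliary value would be a function on a continuum, and its self-influence would have to be evaluated at a random point. We have not treated those cases.

\appendix
\section{Technical supporting results}\label{sec_app}

\subsection{Proof of Lemma~\ref{lem_width}}
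(i) For a fixed vector $z$,
\[
\max_{v\in\supp Y}\langle z,v\rangle=\operatorname*{ess\,sup}\,\langle z,Y\rangle=\lim_{p\to\infty}p^{-1}\log\E\,e^{p\langle z,Y\rangle}.
\]
The last expression shows that this quantity is jointly measurable in $(z,s)$ when $Y=Y(s)$. The essential supremum is subadditive and does not increase under conditional expectation. By Fubini's theorem, the essential supremum of an integral is at most the integral of the essential suprema. We take $z=(\varrho_i\gamma_i)_i$ and apply $\E'$. For a pair, we split each $\gamma_i$ into two blocks. For a deterministic vector, the width is the mean of a centred variable.

(ii) We use the Sudakov--Fernique inequality \cite[Theorem~7.2.11]{Ve}: if two centred Gaussian processes satisfy $\E(A_v-A_{v'})^2\le\E(B_v-B_{v'})^2$ for all $v,v'$, then $\E\sup A\le\E\sup B$. Conditionally on $(\varrho_i)$, we apply it on $\supp Y$ to
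\[
A_v=\sum_i\varrho_i\langle\gamma_i',\psi(v_i)\rangle,\qquad B_v=c\sum_i\varrho_i\langle\gamma_i,v_i\rangle,
\]
where the $\gamma_i'$ are independent standard Gaussian vectors of $\R^{k'}$. The condition on the increments follows from the Lipschitz property of $\psi$.

(iii) In the first case, exchanging the sums and computing variances gives
\[
N\,\wid(Y)\le\sum_j\E'\Big|\sum_iw_{ij}\varrho_i\gamma_i\Big|\le\sum_j\Big(k\,\E'[\varrho_1^2]\sum_iw_{ij}^2\Big)^{1/2}.
\]
The second case is the same, with $w$ transposed. \qed

\subsection{Proof of Proposition~\ref{prop_corr}}
Write $\xi_i=\sum_y\int_0^T\phi_{i,y}\,\dd M_{i,y}$. Let $\Pi_i$ now denote the total number of atoms of the measures $Q_{i,y}$, $y\in\bS$. These variables are independent and Poisson with mean $2\ell\lambda^*T$, as in the definition of $\wid$. Also $n_i(T)\le\Pi_i$, so all the integrals below are square integrable.

\subsubsection*{Step 1: Reduction to a sum over the atoms}
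Set $q_{i,y}=\lambda_{i,y}/(2\lambda^*)$, which is at most $1/2$, and
\[
\xi_i'=\sum_y\int_0^T\!\int_0^{2\lambda^*}\frac{\phi_{i,y}(s)}{1-q_{i,y}(s)}\,\big(\ind{u\le\lambda_{i,y}(s)}-q_{i,y}(s)\big)\,Q_{i,y}(\dd s,\dd u).
\]
The integrand has zero integral in $u$, so $\xi_i'$ is an integral against the compensated Poisson measures. So is each term of the representation $Y_i=\E Y_i+\sum_{j,y}\int Z^{j,y}\dd M_{j,y}$ given by \eqref{eq_mrt}. We have
\[
\int_0^{2\lambda^*}\ind{u\le\lambda_{i,y}}\big(\ind{u\le\lambda_{i,y}}-q_{i,y}\big)\dd u=\lambda_{i,y}(1-q_{i,y}).
\]
The isometry for Poisson integrals therefore gives
\[
\E\langle Y_i,\xi_i'\rangle=\E\int_0^T\sum_y\langle Z^{i,y},\phi_{i,y}\rangle\,\lambda_{i,y}\,\dd s=\E\langle Y_i,\xi_i\rangle .
\]
Let $S(z)=\max_{v\in\supp Y}\sum_i\langle z_i,v_i\rangle$. This is a deterministic, convex and positively homogeneous function. By the above, $\E\sum_i\langle Y_i,\xi_i\rangle\le\E\,S(\xi')$.

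\subsubsection*{Step 2: Comparison with Gaussian vectors}
Condition on the times $t_1<\dots<t_n$ of all the atoms and on their indices $(i_r,y_r)$. The marks $u_1,\dots,u_n$ are then independent and uniform on $[0,2\lambda^*]$. The vector $\xi'$ is a sum of $n$ increments. The $r$-th increment lies in block $i_r$ and has the form $\psi_r\delta_r$, where:
\begin{itemize}
\item $\psi_r\in\R^k$ is a function of $u_1,\dots,u_{r-1}$, and $|\psi_r|\le c_r:=2b^{\Pi_{i_r}}$;
\item $\delta_r\in[-1,1]$ has mean zero given $u_1,\dots,u_{r-1}$.
\end{itemize}

Write $A\preceq B$ if $\E\,\Psi(A)\le\E\,\Psi(B)$ for all convex Lipschitz $\Psi$. A centred variable with values in $[-1,1]$ is dominated in this order by a uniform sign. A uniform sign is dominated by $\sqrt{\pi/2}\,\gamma^0$, with $\gamma^0$ standard normal, because it is the conditional expectation of that variable given its sign. Finally, if $|\psi|\le c$ and $\gamma$ is a standard Gaussian vector, then $\psi\gamma^0\preceq c\gamma$, because the difference of the covariance matrices is positive semidefinite. Hence, given $u_1,\dots,u_{r-1}$,
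\[
\psi_r\delta_r\preceq B_r:=\sqrt{\pi/2}\;c_r\,\gamma^{(r)},
\]
where the $\gamma^{(r)}$ are fresh independent standard Gaussian vectors, placed in block $i_r$.

The functions $S_r(z)=\E'S(z+B_{r+1}+\dots+B_n)$ are convex and Lipschitz. Let $z_r$ be the sum of the first $r$ increments. Then
\[
\E[S_r(z_r)\mid u_1,\dots,u_{r-1}]\le\E'S_r(z_{r-1}+B_r)=S_{r-1}(z_{r-1}).
\]
By induction, the conditional mean of $S(\xi')=S_n(z_n)$ is at most $S_0(0)=\E'S(B_1+\dots+B_n)$. The blocks of $B_1+\dots+B_n$ are independent, and block $i$ is distributed as $\sqrt{2\pi}\,b^{\Pi_i}\sqrt{\Pi_i}\,\gamma_i$. Averaging over the $\Pi_i$, we conclude that $\E\,S(\xi')\le\sqrt{2\pi}\,N\,\wid(Y)$. \qed

\end{document}
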